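\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand\bC{\mathbb C}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\CO{\mathcal O}
\newcommand\CP{\mathcal P}
\newcommand\fk[1]{\mathfrak{#1}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\Pf{\operatorname{Pf}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Theta Lifts of Unipotent Representations]
{Theta Lifts of Unipotent Representations of Complex Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a direct proof of Barbasch's theorem on the
$\Theta$-lifts of unipotent representations of the complex orthogonal and
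symplectic groups.

\medskip
Let $G$ be one of these groups, regarded as a real group, and let $\CO$ be
a nilpotent orbit in its Lie algebra. In \cite{B1} and \cite{B2}, a finite
list of irreducible representations is attached to $\CO$ by giving their
Langlands parameters. These are the \textbf{unipotent} representations.
Erasing the first column of the partition of $\CO$ produces an orbit
$\CO_1$ for a group $G_1$ of the opposite type, and $(G,G_1)$ is a dual
pair. Theorem 3.5.1 of \cite{B2} asserts that, under a condition on the
columns, $\Theta$ carries the list for $\CO_1$ bijectively onto the list
for $\CO$. Every member of the list is therefore an iterated lift of a
character. The full statement is Theorem \ref{t:main} below.

\medskip
The proof in \cite{B2} substitutes the parameters, type by type, into
Theorem 2.8 of Adams and Barbasch \cite{AB}, which describes the entire
correspondence for these pairs. The work lies in that theorem. It rests on
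the induction principle, a separate treatment of the lifts of characters,
the correspondence of $K$-types in the joint harmonics, and the
determination of the $K$-types of lowest degree in an arbitrary
irreducible module.

None of these results is assumed here. The lowest $K$-types of unipotent
representations come from exterior powers of the defining representation,
and this reduces the proof to three short steps.
\begin{enumerate}
\item One explicit distribution maps the oscillator representation to a
tensor product of two induced modules. It is visibly nonzero on a minor
times the Gaussian.
\item The first fundamental theorem of invariant theory shows that such a
map forces two specific composition factors to correspond.
\item The eigenvalue of a Pfaffian identifies the factor on the orthogonal
side in the one case where this is not immediate.
\end{enumerate}
A single computation covers types B, C and D and both directions of
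lifting, with no induction on the rank and no intertwining operators
between principal series. We take for granted the Langlands
classification, the Harish-Chandra isomorphism, the two usual models of
the oscillator representation, the first fundamental theorem, and Tate's
local integral on $\bC$. Howe's duality theorem is needed only to know
that $\Theta$ is a well defined injective map.

\medskip
The closest earlier work is \cite{AB}. Proposition \ref{p:lift} is a
special case of its Theorem 2.8, and Lemma \ref{l:pf} is a special case of
its results on $K$-types of lowest degree; the contribution here is the
proofs. The map in step (1) is an explicit instance of those in the
induction principle of \cite{K}, \cite{M1} and \cite{AB}, and integrals of
this kind go back to Rallis \cite{R}. Step (2) adapts an idea from Howe's
proof of duality \cite{H}; see \cite{GW} for a recent general description
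of $\Theta$ by $K$-types of lowest degree. The central Pfaffian in step
(3) is classical, see \cite{IU}. Iterated lifts are studied by other
methods in \cite{M2} and \cite{BMSZ} for special unipotent
representations, and in \cite{Bry} and \cite{BW} in connection with
regular functions on orbit closures. The same small $K$-types play a
central role in \cite{BW}. We do not discuss the second theme of
\cite{B2}, the $K$-spectra.

\section{Unipotent Representations}

In this section we fix the parameters, and prove two lemmas about the
orthogonal group.

\subsection{Complex Groups}
Let $G$ be a complex reductive group with Lie algebra $\fk g$ and maximal
compact subgroup $K$. The complexification of the real Lie algebra
underlying $\fk g$ is $\fk g_\bC=\fk g_L+\fk g_R$, where
$\fk g_L\cong\fk g$ acts by holomorphic derivatives. Modules are
$(\fk g_\bC,K)$-modules, and $M_\sigma$ is the isotypic component of the
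$K$-type $\sigma$ in $M$. Parabolic induction is normalized, and $G$ acts
on induced modules by right translation.

\subsection{Langlands Parameters}
Put $\|z\|=z\bar z$, and write the characters of $\bC^\times$ as
$$
z^{\la_L}\bar z^{\la_R}=(z/|z|)^\mu|z|^\nu,\qquad
\mu=\la_L-\la_R\in\mathbb Z,\quad \nu=\la_L+\la_R .
$$
A \emph{parameter} is a finite sequence $\chi=(\chi_1,\chi_2,\dots)$ of
characters with $\nu$ real, so that $\la_L,\la_R,\mu,\nu$ become vectors.
Concatenation is written $(\chi,\chi')$.

Let $G$ be $Sp(2n,\bC)$ or $SO(m,\bC)$, and let the length of $\chi$ be
the rank of $G$. The multiplicity of a $K$-type in the principal series
$X(\chi)=\Ind_B^G\chi$ is the dimension of its $\mu$-weight space. Let
$L(\chi)$ be the composition factor which contains the $K$-type of
extremal weight $\mu$. Its infinitesimal character is $(\la_L,\la_R)$. By
Zhelobenko's classification \cite{D}, $L(\chi)\cong L(\chi')$ exactly when
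$\chi$ and $\chi'$ are conjugate under the Weyl group. In particular the
order of the entries is immaterial.

\subsection{Parameters of Unipotent Representations}\label{s:par}
Three kinds of strings occur. For integers $b\ge0$ and $a\ge -b$ of the
same parity, set
$$
\begin{aligned}
\rho_b&=(\|z\|^{b/2-1},\|z\|^{b/2-2},\dots)
   &&\text{with $\lfloor b/2\rfloor$ entries,}\\
\beta^+_{a,b}&=(\|z\|^{a/2},\|z\|^{a/2-1},\dots,\|z\|^{1-b/2})
   &&\text{with $(a+b)/2$ entries.}
\end{aligned}
$$
Thus $L(\rho_b)$ and $L(\beta^+_{a,0})$ are the trivial representations of
$SO(b,\bC)$ and $Sp(a,\bC)$. If $a\ge b\ge1$, let $\beta^-_{a,b}$ be
obtained from $\beta^+_{a,b}$ by multiplying the last $b$ entries by
$\bar z^{-1}$. In column form it is
$$
\begin{pmatrix}\la_L\\ \la_R\end{pmatrix}=
\begin{pmatrix}
\frac a2&\dots&\frac b2+1&\frac b2&\dots&1-\frac b2\\[2pt]
\frac a2&\dots&\frac b2+1&\frac b2-1&\dots&-\frac b2
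\end{pmatrix}.
$$

Let $V_0$ be an orthogonal or symplectic space, and $\CO_0$ a nilpotent
orbit for its isometry group, with columns $d_0\ge d_1\ge\cdots$
(continued by zeros). Let $V_k$ have dimension $d_k+d_{k+1}+\cdots$, the
types of the forms alternating with $k$, and let $\CO_k$ be the orbit for
$V_k$ with columns $d_k,d_{k+1},\dots$. The conditions (B), (C), (D) of
\cite[\S3.5]{B2} amount to
\begin{equation}\label{e:cond}
d_k>d_{k+1}\quad\text{whenever $V_k$ is orthogonal and nonzero,}
\end{equation}
and we assume this. For $V_k$ symplectic, let $\CP_k$ be the set of
parameters
$$
\big(\beta^{\eta_k}_{d_k,d_{k+1}},\
\beta^{\eta_{k+2}}_{d_{k+2},d_{k+3}},\ \dots\big),\qquad
\eta_j=\pm,\quad \eta_j=+\ \text{ if } d_{j+1}=0 .
$$

\begin{definition}[{\cite[\S\S2.5--2.8]{B2}}]\label{d:unip}
The unipotent representations attached to $\CO_k$ are
\begin{itemize}
\item for $Sp(V_k)$, the $L(\chi)$ with $\chi\in\CP_k$;
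\item for $SO(V_k)$, the $L(\chi,\rho_{d_k})$ with $\chi\in\CP_{k+1}$;
\item for $O(V_k)$, the extensions of those for $SO(V_k)$.
\end{itemize}
Their common $\la_L$, up to the Weyl group, is denoted $\la_{\CO_k}$.
\end{definition}

In type D, \cite{B2} joins the first column $d_0$ and the unpaired last
column $a$ into one string. That string is conjugate to
$(\rho_{d_0},\beta^+_{a,0})$, because $\rho_{d_0}$ has a trivial entry. So
the lists agree.

\subsection{Orthogonal Groups}\label{s:orth}
Let $V$ be orthogonal of dimension $m=2l+b$ with $b\ge1$. Choose a basis
$e_1,\dots,e_l,v_1,\dots,v_b,f_1,\dots,f_l$ whose only nonzero products
are $(e_i,f_i)=(v_p,v_p)=1$. Let $|\cdot|$ be the Hermitian norm for which
this basis is orthonormal, and $K'\subset O(V)$ the maximal compact
subgroup preserving it. The $\Lambda^jV$, $0\le j\le m$, are distinct
$K'$-types, and $\Lambda^jV\otimes\det\cong\Lambda^{m-j}V$.

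Let $F_j=\langle e_1,\dots,e_j\rangle$, and let $P\subset O(V)$ be the
stabilizer of $F_1\subset\dots\subset F_l$. Write $(h_1,\dots,h_l;h_0)$
for the image of $h\in P$ in the Levi quotient
$(\bC^\times)^l\times O(b,\bC)$. Then
$\delta_P^{1/2}(h)=\prod_{i=1}^l\|h_i\|^{m/2-i}$. Let $\chi$ be a
parameter of length $l$ with
\begin{equation}\label{e:mu}
\mu=(\underbrace{1,\dots,1}_r,\underbrace{0,\dots,0}_{l-r}),
\end{equation}
and put $J(\chi)=\Ind_P^{O(V)}(\chi\otimes triv)$.

\begin{lemma}\label{l:ext}
Each of $\Lambda^rV$ and $\Lambda^{2l-r}V$ occurs once in $J(\chi)$. Let
$L^+(\chi,\rho_b)$ be the composition factor containing $\Lambda^rV$, and
put $L^-(\chi,\rho_b)=L^+(\chi,\rho_b)\otimes\det$. These are
inequivalent, and are the two extensions of $L(\chi,\rho_b)$ to $O(V)$.
\end{lemma}

\begin{proof}
The $O(b)$-fixed vectors of weight $\mu$ in $\Lambda V$ have the basis
$$
e_1\wedge\dots\wedge e_r\wedge\bigwedge_{i\in S}(e_i\wedge f_i),
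\qquad S\subset\{r+1,\dots,l\}.
$$
By Frobenius reciprocity, $\Lambda^rV$ and $\Lambda^{2l-r}V$ occur once,
and $\Lambda^{m-r}V$ does not occur. Hence $L^+\not\cong L^-$, and so
$L^+$ stays irreducible on $SO(V)$. By induction in stages this
restriction is a subquotient of $X(\chi,\rho_b)$. It contains the
$K$-type of highest weight $(\mu,0,\dots,0)$, so it is $L(\chi,\rho_b)$.
\end{proof}

\begin{lemma}\label{l:pf}
If no entry of $\chi$ equals $\|z\|^{\pm b/2}$, then $L^+(\chi,\rho_b)$
contains $\Lambda^{2l-r}V$.
\end{lemma}

\begin{proof}
Let $k=l-r$. We may assume $k>0$. Write $\chi_i=\|z\|^{\la_i}$ for $i>r$.
We first show that the submodule of $J(\chi)$ generated by $\Lambda^rV$
contains $\Lambda^{2k+r}V=\Lambda^{2l-r}V$.

For $u,w\in V$ let $A(u,w)\in\fk{so}(V)$ be the map
$x\mapsto(w,x)u-(u,x)w$. It acts on $J(\chi)$ by holomorphic derivatives.
From the $K'$-embedding $\iota:\Lambda^rV\to J(\chi)$ we get a $K'$-map
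$\iota':\Lambda^{2k+r}V\to J(\chi)$, which sends
$u_1\wedge\dots\wedge u_{2k+r}$ to
$$
\sum_{s\in S_{2k+r}}\sgn(s)\,
A(u_{s(1)},u_{s(2)})\cdots A(u_{s(2k-1)},u_{s(2k)})\,
\iota(u_{s(2k+1)}\wedge\dots\wedge u_{s(2k+r)}).
$$
We must show $\iota'\ne0$. Take for $u_1,\dots,u_{2k}$ the vectors
$e_i,f_i$ with $i>r$, and call their span $Y$. Take $u_{2k+i}=e_i$ for
$1\le i\le r$, and evaluate the sum at $1\in O(V)$.

The span $\fk n_0$ of $A(F_r,F_r+Y)$ lies in the nilradical of
$\operatorname{Lie}P$, and is normalized by $\fk{so}(Y)$. So a product of
$A$'s in which some $e_i$ with $i\le r$ appears lies in
$\fk n_0U(\fk{so}(V))$, and its term vanishes at $1$. The remaining terms
add up to $r!\,(\Pf f)(1)$, where $f=\iota(e_1\wedge\dots\wedge e_r)$ and
$$
\Pf=\sum_{s\in S_{2k}}\sgn(s)\,
A(u_{s(1)},u_{s(2)})\cdots A(u_{s(2k-1)},u_{s(2k)})\in U(\fk{so}(Y)).
$$
Here $f(1)\neq0$, by the Frobenius reciprocity used in Lemma \ref{l:ext}.

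The element $\Pf$ is nonzero, since its symbol is a nonzero multiple of
the Pfaffian, and it transforms under $O(Y)$ by $\det$. So it is central,
and its Harish-Chandra image is a nonzero polynomial of degree at most $k$
which is odd in each of the $k$ coordinates. Such a polynomial is $C$
times the product of the coordinates, with $C\ne0$. Evaluation at $1$ is
an eigenfunctional for the Borel subalgebra
$\fk{so}(Y)\cap\operatorname{Lie}P$, of weight $(\la_i+m/2-i)_{r<i\le l}$.
Subtracting the half sum of positive roots $(l-i)_{r<i\le l}$, we get
\begin{equation}\label{e:pf}
(\Pf f)(1)=C\prod_{r<i\le l}\Big(\la_i+\frac b2\Big)\,f(1)\neq0 .
\end{equation}
Thus every submodule of $J(\chi)$ containing $\Lambda^rV$ contains
$\Lambda^{2l-r}V$.

The parameter $\bar\chi^{-1}$ has the same $\mu$ and the opposite $\nu$,
so the same holds for $J(\bar\chi^{-1})$, the Hermitian dual of $J(\chi)$.
If a submodule $M\subset J(\chi)$ omits $\Lambda^rV$, then $M^\perp$
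contains $\Lambda^rV$, hence $\Lambda^{2l-r}V$, and so $M$ omits
$\Lambda^{2l-r}V$. Every submodule therefore contains both $K'$-types or
neither, and they lie in the same composition factor.
\end{proof}

\section{Theta Correspondence}

\subsection{Complex Pairs}
Let $W$ be symplectic of dimension $2n$, and $V$ orthogonal of dimension
$m$. Put $G=Sp(W)$ and $G'=O(V)$. Let $\om$ be the oscillator
representation of $Sp(V\otimes W)$ and $\Om$ its Harish-Chandra module.
Irreducible modules $\pi$ for $G$ and $\pi'$ for $G'$ \emph{correspond},
written $\pi\leftrightarrow\pi'$, if $\pi\otimes\pi'$ is a quotient of
$\Om$. By \cite[Theorem 2.1]{H} each then determines the other, and is
called its $\Theta$-lift.

\subsection{Oscillator Representation}\label{s:osc}
We recall the two standard models, see \cite[\S\S2--3]{H} and
\cite[\S1]{AB}.

In the Schr\"odinger model, $\om$ acts on the Schwartz functions of
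$x=(x_1,\dots,x_n)\in V^n$, viewed as an $m\times n$ matrix. Let
$h\in G'$, let $\al\in GL(n,\bC)$ be in the Levi factor of the Siegel
parabolic subgroup of $G$, and let $u_S$, with $S$ a symmetric matrix, be
in its unipotent radical. Then
\begin{equation}\label{e:schr}
\begin{aligned}
\om(\al,h)\phi(x)&=\|\det\al\|^{m/2}\phi(h^{-1}x\al),\\
\om(u_S)\phi(x)&=
\exp\Big(\sqrt{-1}\operatorname{Re}\sum S_{ij}(x_i,x_j)\Big)\phi(x).
\end{aligned}
\end{equation}
The $u_S$ and the upper triangular $\al$ generate a Borel subgroup $B$,
with $\delta_B^{1/2}(\al)=\prod_j\|\al_j\|^{n-j+1}$ in terms of the
diagonal entries $\al_j$. The module $\Om$ consists of the polynomials in
$x,\bar x$ times $e^{-|x|^2}$, and we choose the maximal compact subgroup
$K\subset G$ to fix this Gaussian.

The Fock model is a $K\times K'$-isomorphism $\Om\cong S(V\otimes W)$. In
it, the complexified noncompact part of $\fk{sp}(V\otimes W)$ is a copy of
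$S^2(V\otimes W)$, and a quadratic element $q$ acts as multiplication by
$q$ plus an operator which lowers degrees. The $K$-invariant $q$ belong to
$\fk g'_\bC$, and the $K'$-invariant $q$ to $\fk g_\bC$, because $G$ and
$G'$ are each other's centralizers.

\subsection{Exterior Powers}
Fix $0\le d\le\min(m,n)$. Let $\sigma\subset\Lambda^dW$ be the kernel of
contraction with the symplectic form. It is the $K$-type of highest weight
$(1^d,0^{n-d})$. Let $\sigma'=\Lambda^dV$, and let
$H\cong\Lambda^dV\otimes\Lambda^dW$ be the span of the $d\times d$ minors
in $S^d(V\otimes W)$.

\begin{lemma}\label{l:gen}
$\Om_\sigma\subset U(\fk g'_\bC)H$ and
$\Om_{\sigma'}\subset U(\fk g_\bC)H$.
\end{lemma}

\begin{proof}
By the first fundamental theorem \cite{W}, the $K$-maps
$W^{\otimes d}\to W^{\otimes N}$ are spanned by those which contract some
pairs of factors, insert copies of the invariant tensor
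$\theta\in W\otimes W$, and permute the factors. Contractions kill
$\sigma$. So $(W^{\otimes N})_\sigma$ is zero unless $N=d+2i$ with
$i\ge0$, and is then spanned by the permutations of
$\sigma\otimes\theta^{\otimes i}$. Projecting
$V^{\otimes N}\otimes W^{\otimes N}$ onto $S^N(V\otimes W)$ gives
$$
S^{d+2i}(V\otimes W)_\sigma=Q^iH_\sigma,\qquad Q=S^2(V\otimes W)^K .
$$
Multiplication by $q\in Q$ agrees with the action of an element of
$\fk g'_\bC$ up to terms of lower degree, and both preserve $\Om_\sigma$.
The first inclusion follows by induction on $i$. The first fundamental
theorem has the same form for $O(V)$, and contractions kill $\sigma'$, so
the second follows on exchanging $V$ and $W$.
\end{proof}

\begin{lemma}\label{l:crit}
Let $I$ and $I'$ be modules of finite length for $G$ and $G'$, containing
respectively $\sigma$ and $\sigma'$ exactly once. Let $\pi$ and $\pi'$ be
the composition factors containing them. Assume that no other constituent
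of $\Lambda^dW$ occurs in $I$. If there is a homomorphism
$\Phi:\Om\to I\otimes I'$ with $\Phi(\Om_{\sigma'})\neq0$, then
$\pi\leftrightarrow\pi'$.
\end{lemma}

\begin{proof}
Lemma \ref{l:gen} gives $\Phi(H)\ne0$, so $\Phi(H)=\sigma\otimes\sigma'$
by the assumptions on $K$-types. Replace $I$ by its quotient by the
largest submodule which omits $\sigma$. Now every nonzero submodule of $I$
contains $\sigma$, and the one generated by $\sigma$ is $\pi$. Do the same
for $I'$.

Let $\ell$ be a linear form on $I'$ which vanishes on $\pi'$. By Lemma
\ref{l:gen}, $\Phi(\Om_\sigma)\subset\sigma\otimes\pi'$. So the image of
the $(\fk g_\bC,K)$-map $(1\otimes\ell)\Phi:\Om\to I$ omits $\sigma$, and
must be zero. This shows $\Phi(\Om)\subset I\otimes\pi'$. In the same way
$\Phi(\Om)\subset\pi\otimes I'$. Hence $\Phi(\Om)\subset\pi\otimes\pi'$,
with equality because $\sigma\otimes\sigma'$ generates.
\end{proof}

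\subsection{Parameters of the Lifts}
We need Tate's integral \cite{T}. Let $\xi(t)=(t/|t|)^{-\epsilon}|t|^\nu$
with $\epsilon\in\{0,1\}$. The tempered distribution
$$
\zeta_\xi(f)=\Gamma\Big(\frac{\epsilon-\nu}2\Big)^{-1}
\int_\bC f(t)\,\xi(t)^{-1}\frac{dt}{\|t\|},\qquad \operatorname{Re}\nu<0,
$$
extends to an entire function of $\nu$. For all $\nu$ and all
$z\in\bC^\times$,
\begin{equation}\label{e:tate}
\zeta_\xi\big(f(z\,\cdot)\big)=\xi(z)\zeta_\xi(f),\qquad
\zeta_\xi\big(\bar t^{\,\epsilon}e^{-|t|^2}\big)\neq0,
\end{equation}
the second expression being independent of $\nu$.

\begin{proposition}\label{p:lift}
Let $m=2l+b$ and $\chi$ be as in Section \ref{s:orth}. Let $n\ge l$, and
put $a=2n-m$.
\begin{enumerate}
\item $L(\chi,\beta^+_{a,b})\leftrightarrow L^+(\chi,\rho_b)$.
\item If $a\ge b$ and no entry of $\chi$ equals $\|z\|^{\pm b/2}$, then
$L(\chi,\beta^-_{a,b})\leftrightarrow L^-(\chi,\rho_b)$.
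\end{enumerate}
\end{proposition}

\begin{proof}
We treat the two cases together, setting
$$
\begin{array}{llll}
c=0,&\gamma=(\chi,\beta^+_{a,b}),&I'=J(\chi)&\text{in case (1),}\\[2pt]
c=b,&\gamma=(\chi,\beta^-_{a,b}),&I'=J(\chi)\otimes\det&\text{in case (2).}
\end{array}
$$
Since $n-l=(a+b)/2$, the parameter $\gamma$ has length $n$, and
$l+c\le n$. Put $I=X(\gamma^{-1})$ and $d=r+c$.

The weight $\mu$ of $\gamma^{-1}$ has $d$ entries $-1$ and the rest $0$.
It is extremal in $\sigma$, and has multiplicity one in $\Lambda^dW$. So
$I$ satisfies the assumptions of Lemma \ref{l:crit}, with
$\pi=L(\gamma^{-1})\cong L(\gamma)$. The $K'$-type $\sigma'$ is
$\Lambda^rV$ in case (1), and
$\Lambda^{r+b}V\cong\Lambda^{2l-r}V\otimes\det$ in case (2). By Lemmas
\ref{l:ext} and \ref{l:pf} it occurs once in $I'$, and $\pi'$ is
$L^+(\chi,\rho_b)$ or $L^-(\chi,\rho_b)$ respectively. It remains to
construct $\Phi$.

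\medskip\noindent\textit{The distribution.}
Let $E\subset V^n$ be the subspace defined by
$$
x_j\in F_{\min(j,l)}\quad(j\le n-c),\qquad x_j\in F_l^\perp\quad(j>n-c).
$$
It has coordinates $(t,y,u)$, where $t_j$ is the $e_j$-coordinate of $x_j$
for $j\le l$, $y$ is the $c\times c$ matrix of $v$-coordinates of the last
$c$ columns, and $u_{ij}$ is the $e_i$-coordinate of $x_j$ for $i\le l$
and $i<j\le n$. Define
$$
\phi^\flat(t,y)=\int\phi|_E(t,y,u)\,du,\qquad
Z(\phi)=(\zeta_{\xi_1}\otimes\dots\otimes\zeta_{\xi_l}\otimes D)(\phi^\flat).
$$
Here $\xi_j=\|z\|^{a/2}\chi_j^{-1}$, and $D$ is the operator
$\det(\partial/\partial\bar y_{pj})$ followed by evaluation at $y=0$. For
$c=0$ there is no $y$, and $D=1$. Since $\phi\mapsto\phi^\flat$ is a
continuous map of Schwartz spaces, $Z$ is a tempered distribution.

\medskip\noindent\textit{Equivariance.}
On $E$, the product $(x_i,x_j)$ is $\sum_py_{pi}y_{pj}$ if $i,j>n-c$, and
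is zero otherwise. So $(\om(u_S)\phi-\phi)^\flat$ is a sum of smooth
multiples of the monomials $y_{pi}y_{pj}$ and $\bar y_{pi}\bar y_{pj}$.
These vanish to second order in the $p$-th row of $y$, while each term of
$D$ differentiates only once in that row. Hence $Z$ is invariant under the
$u_S$.

Let $\al$ be upper triangular, with lower right $c\times c$ block $\al_0$,
and let $h\in P$. The map $x\mapsto h^{-1}x\al$ preserves $E$, and sends
$t_j$ to $\al_jt_j/h_j$ and $y$ to $h_0^{-1}y\al_0$. On the subspace
$t=y=0$ it is triangular in the $u_{ij}$, with diagonal entries
$\al_j/h_i$. By \eqref{e:schr} and \eqref{e:tate}, $Z\circ\om(\al,h)$ is
$Z$ times
$$
\|\det\al\|^{m/2}\prod_{i\le l,\ i<j\le n}\|h_i/\al_j\|\
\prod_{j\le l}\xi_j(\al_j/h_j),
$$
with the further factor $\det h_0\cdot\overline{\det\al_0}$ in case (2).
Using $n=(m+a)/2$, the contributions of the individual variables are
$$
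\begin{aligned}
\|h_i\|^{n-i}\xi_i(h_i)^{-1}&=\|h_i\|^{m/2-i}\chi_i(h_i)
   &&(1\le i\le l),\\
\|\al_j\|^{m/2-j+1}\xi_j(\al_j)&=\|\al_j\|^{n-j+1}\gamma_j(\al_j)^{-1}
   &&(1\le j\le l),\\
\|\al_j\|^{b/2}&=\|\al_j\|^{n-j+1}\gamma_j(\al_j)^{-1}
   &&(l<j\le n-c),\\
\|\al_j\|^{b/2}\,\bar\al_j&=\|\al_j\|^{n-j+1}\gamma_j(\al_j)^{-1}
   &&(n-c<j\le n).
\end{aligned}
$$
So $Z$ transforms under $B\times P$ by $\delta_B^{1/2}\delta_P^{1/2}$
times the characters inducing $I$ and $I'$. Therefore
$\Phi(\phi)(g,h)=Z(\om(g,h)\phi)$ defines a homomorphism
$\Om\to I\otimes I'$.

\medskip\noindent\textit{Nonvanishing.}
Let $\Delta(x)$ be the $d\times d$ minor of $x$ formed from the rows
$e_1,\dots,e_r,v_1,\dots,v_c$ and from the first $r$ and the last $c$
columns. It is a linear form in the wedge product of these columns. Hence
$\phi_0=\overline{\Delta(x)}\,e^{-|x|^2}$ lies in $\Om_{\sigma'}$. On $E$
the submatrix is block triangular, and $\Delta=t_1\cdots t_r\det y$. So
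$\phi_0^\flat$ is a positive multiple of
$$
\bar t_1\cdots\bar t_r\,e^{-|t|^2}\cdot\overline{\det y}\;e^{-|y|^2}.
$$
The value of $D$ on the second factor is $c!$, and the $\zeta_{\xi_j}$ are
nonzero on the first by \eqref{e:mu} and \eqref{e:tate}. Thus
$\Phi(\phi_0)(1,1)=Z(\phi_0)\ne0$, and Lemma \ref{l:crit} applies.
\end{proof}

\subsection{Main Result}
Return to the spaces $V_k$ and the orbits $\CO_k$ of Section \ref{s:par},
subject to \eqref{e:cond}.

\begin{theorem}[{\cite[Theorem 3.5.1]{B2}}]\label{t:main}
Suppose $V_k\neq0$, and let $\tau\in\{0,1\}$ be the parity of the
dimension of the orthogonal member of the pair $(V_k,V_{k+1})$.
\begin{enumerate}
\item Let $V_k$ be orthogonal. Then $\Theta$, followed by restriction to
$SO(V_k)$, is a bijection from the unipotent representations of
$Sp(V_{k+1})$ attached to $\CO_{k+1}$ onto those of $SO(V_k)$ attached to
$\CO_k$. Moreover
$$
\la_{\CO_k}=(\la_{\CO_{k+1}},\ d_k/2-1,\ d_k/2-2,\dots,\tau/2).
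$$
\item Let $V_k$ be symplectic. Then $\Theta$ is a bijection from the
unipotent representations of $O(V_{k+1})$ attached to $\CO_{k+1}$ onto
those of $Sp(V_k)$ attached to $\CO_k$. Moreover
$$
\la_{\CO_k}=(\la_{\CO_{k+1}},\ d_k/2,\ d_k/2-1,\dots,1-\tau/2).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Every entry of a parameter in $\CP_j$ has $\mu=0$ or $1$, so we may
reorder the entries to satisfy \eqref{e:mu}.

(1) Let $b=d_k$ and $\chi\in\CP_{k+1}$. Apply Proposition \ref{p:lift}(1)
with $n=l$. The string $\beta^+_{a,b}$ is empty, so $L(\chi)$ lifts to
$L^+(\chi,\rho_b)$, which restricts to $L(\chi,\rho_b)$. The map
$L(\chi)\mapsto L(\chi,\rho_b)$ is onto by Definition \ref{d:unip}. It is
one-to-one, because the Weyl group orbit of $(\chi,\rho_b)$ determines the
entries of $\chi$ up to order and inversion. The coordinates added to
$\la_{\CO_{k+1}}$ are those of $\rho_b$.

(2) Let $a=d_k$ and $b=d_{k+1}$, so that $a\ge b$. If $b=0$, then
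$V_{k+1}=0$ and $\Om=\bC$, and each list consists of the trivial
representation. Suppose $b\ge1$. By Definition \ref{d:unip} and Lemma
\ref{l:ext}, the two lists consist of the
$$
L^\eta(\chi,\rho_b)\quad\text{and the}\quad L(\chi,\beta^\eta_{a,b}),
\qquad \chi\in\CP_{k+2},\ \eta=\pm .
$$
An entry of $\chi$ of the form $\|z\|^\la$ has $|\la|\le d_{k+2}/2<b/2$,
by \eqref{e:cond}. So Proposition \ref{p:lift} matches the lists term by
term, and this is a bijection because $\Theta$ is injective. Finally,
$\la_L$ for $\beta^\pm_{a,b}$ consists of $a/2,\dots,1-\tau/2$ and the
negatives of the coordinates of $\rho_b$. This gives the formula for
$\la_{\CO_k}$.
\end{proof}

For the last nonzero $V_k$ the orbit $\CO_k$ is zero, and its unipotent
representations are characters. So every unipotent representation attached
to $\CO_0$ is reached from a character by successive lifts, with a
possible twist by $\det$ at each orthogonal group. The twists are recorded
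by the signs $\eta_j$.

\begin{example}
Take the columns $(3,1)$ in $\fk{sp}(4)$. Here $m=1$, $n=2$ and $l=0$. The
two distributions $Z$ are $\phi\mapsto\phi(0)$ and
$\phi\mapsto\partial\phi/\partial\bar x_2(0)$. They give the parameters
$$
\begin{pmatrix}3/2&1/2\\3/2&1/2\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}3/2&1/2\\3/2&-1/2\end{pmatrix}
$$
of the even and odd parts of the oscillator representation.
\end{example}

\begin{example}
Take the columns $(4,4,2,2)$ in $\fk{sp}(12)$, and
$\chi=\beta^+_{2,2}=(\|z\|,1)$. Then $a=b=4$, $l=2$ and $r=0$. The product
in \eqref{e:pf} is $3\cdot2$ for $\chi$, and $1\cdot2$ for
$\bar\chi^{-1}$. So the spherical representation $L^+(\chi,\rho_4)$ of
$O(8,\bC)$ contains $\Lambda^4\bC^8$. Its twist by $\det$ lifts to
$L(\chi,\beta^-_{4,4})$, whose lowest $K$-type is $(1,1,1,1,0,0)$.
\end{example}

\begin{example}
The assumption in Lemma \ref{l:pf} cannot be dropped. For $l=1$, $b=2$ and
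$\chi=(\|z\|)$, the module $L^+(\chi,\rho_2)$ is the trivial
representation of $O(4,\bC)$, which does not contain $\Lambda^2\bC^4$.
This is the case of the columns $(2,2)$ in $\fk{so}(4)$, excluded by
\eqref{e:cond}.
\end{example}

\end{document}
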